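\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[width=7in]{geometry}

\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PSU}{\mathrm{PSU}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\PO}{\mathrm{P}\Omega}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Inn}{\mathrm{Inn}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\ds}{\mathrm{ds}}

\newtheorem{defn}{Definition}[section]
\newtheorem{theorem}[defn]{Theorem}
\newtheorem{remark}[defn]{Remark}
\newtheorem{lemma}[defn]{Lemma}

\begin{document}

\title{Coprime subdegrees of twisted wreath groups over all simple groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chua, Giudici and Morgan built a primitive group $G(m,T)$ of twisted wreath type from each nonabelian simple group $T$ and each integer $m\geqslant 2$, and decided when it has nontrivial coprime subdegrees in the case $T=\PSL(2,q)$. Here we decide this for every $T$ and every $m$. We also consider arbitrary primitive twisted wreath groups with nontrivial coprime subdegrees. We show that every nonabelian simple group occurs as a factor of the socle of such a group, and we determine which occur in the socle of a point stabiliser.
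\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a transitive permutation group on a finite set and let $\alpha$ be a point. The lengths of the orbits of $G_\alpha$ are the \textit{subdegrees} of $G$, and those arising from orbits other than $\{\alpha\}$ are called \textit{nontrivial}. In a primitive group that is not of prime order, every nontrivial subdegree exceeds $1$.

One of the classes in the O'Nan--Scott Theorem consists of the groups of twisted wreath type (TW), whose socle is a regular minimal normal subgroup that is a direct power of a nonabelian simple group. Their structure was worked out by Baddeley \cite{Baddeley}. Their smallest subdegrees were studied by Giudici, Li, Praeger, Seress and Trofimov \cite{GLPST}, and their bases by Fawcett \cite{Fawcett}.

Coprime subdegrees were first considered by Weiss in 1935. Dolfi, Guralnick, Praeger and Spiga \cite{DGPS,DGPS2} proved that a primitive group never has three pairwise coprime nontrivial subdegrees, and that it can have two only if it is of almost simple, product action or twisted wreath type. They gave one example of type TW. Chua, Giudici and Morgan \cite{CGM} placed this example in a family $G(m,T)$, where $T$ is a nonabelian simple group, $m\geqslant 2$, and the point stabiliser is $T\wr S_m$. Their main theorem says when $G(m,\PSL(2,q))$ has nontrivial coprime subdegrees. For other $T$ they gave a sufficient condition in terms of intersections of conjugate subgroups. We know of no later work on the problem.

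In this paper we treat the whole family.

\begin{theorem}\label{main} Let $T$ be a finite nonabelian simple group and let $m\geqslant 2$. Then $G(m,T)$ has nontrivial coprime subdegrees if and only if $T$ is isomorphic to a group in Table \ref{answer} and $m$ satisfies one of the conditions given for it. \end{theorem}

In the table $p$ and $b$ are primes, and in Rows 1 and 7 respectively
\begin{equation}\label{numbers}
\gamma=\frac{n!}{((n/p)!)^p},\qquad \beta=\frac1b\,q^{n(n-n/b)/2}\prod_{0<i<n,\ b\nmid i}(q^i-1).
\end{equation}

\begin{table}[ht]
\caption{The groups $G(m,T)$ with nontrivial coprime subdegrees}\label{answer}
\begin{center}\small
\begin{tabular}{|c|c|l|l|}
\hline
Row & $T$ & Parameters & Conditions on $m$\\
\hline\hline
1 & $A_n$ & $n=p^r\geqslant 9$ & $m\geqslant 6$; \ $m=3$ and $p=2$;\\
 & & & $m=4$ and $p\leqslant 3$; \ $m=p=5$;\\
 & & & $m=5$, $p\leqslant 3$ and $15\nmid\gamma$\\ \hline
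2 & $A_7$ & & $m\in\{3,4\}$; \ $m\geqslant 6$\\ \hline
3 & $M_{11}$ & & all $m$\\
4 & $M_{23}$ & & $m\geqslant 3$\\
5 & $M_{24}$ & & $m\geqslant 6$\\ \hline
6 & $\PSL(2,q)$ & $q\not\equiv 1\pmod 4$ or $q=29$ & $m\geqslant 3$; \ $m=2$ and $q$ odd\\ \hline
7 & $\PSL(n,q)$ & $n=b^r\geqslant 3$, $q\not\equiv 1\pmod b$, & $m\geqslant n+1$; \ $m\geqslant n-1$ and $q=2$;\\
 & & $(n,q)\neq(3,2),(5,2)$ & $\binom ma$ coprime to $\beta$ for some $0<a<m$\\ \hline
8 & $\PSL(5,2)$ & & $m\geqslant 3$\\ \hline
9 & $\PSU(n,q)$ & $n=2^r\geqslant 4$, $q$ even & $m\geqslant 3$; \ $m=2$ and $q=2$\\
10 & $\Sp(2k,q)$ & $k\geqslant 3$ odd, $q$ even & $m\geqslant 3$; \ $m=2$ and $q=2$\\ \hline
11 & $\Omega(2k+1,q)$ & $k\geqslant 3$ odd, $q\equiv 3\pmod 4$ & $m\geqslant 3$; \ $m=2$ and $q>3$\\ \hline
12 & $\PO^+(2k,q)$ & $k\geqslant 3$ odd, $q\not\equiv 1\pmod 4$, & $m\geqslant 4$; \ $m=3$ and $q\equiv 2\pmod 3$;\\
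 & & $k\geqslant 5$ if $q$ is even & $m=2$ and $q>3$ odd\\ \hline
13 & $\PO^+(8,3)$ & & $m\geqslant 3$\\ \hline
\end{tabular}
\end{center}
\end{table}

Row 6 is the theorem of \cite{CGM}, which we quote. The groups $A_5\cong\PSL(2,5)$, $\PSL(3,2)$, $A_8$ and $\mathrm{PSp}(4,3)$ appear as $\PSL(2,4)$, $\PSL(2,7)$, $\PSL(4,2)$ and $\PSU(4,2)$, and $\PSL(4,q)$ with $q\equiv 3\pmod 4$ appears as $\PO^+(6,q)$.

The groups $T$ in the table are exactly those with a \textit{coprime factorisation}, that is, with two proper subgroups of coprime indices. So for $m\geqslant 6$ the existence of such a factorisation is necessary and sufficient, unless $T$ is a linear group of dimension at least $7$. For small $m$ the answer is more delicate. It need not be monotone in $m$, and it involves primitive roots and a problem of Erd\H{o}s on the digits of powers of $2$ (Remarks \ref{roots} and \ref{digits}). The proof uses the classification of finite simple groups through \cite{LPS}, and requires no machine computation.

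Finally, in Section \ref{other} we leave the family $G(m,T)$. We do not list all primitive TW groups with nontrivial coprime subdegrees, but we do determine the simple groups from which they are built.

\begin{theorem}\label{second} Let $\mathcal C$ be the class of primitive TW groups with nontrivial coprime subdegrees, and let $T$ be a finite nonabelian simple group.
\begin{enumerate}
\item Infinitely many groups in $\mathcal C$ have a direct power of $T$ as their socle.
\item The group $T$ is a direct factor of the socle of a point stabiliser of some group in $\mathcal C$ if and only if $T$ has a coprime factorisation.
\end{enumerate}
\end{theorem}

\section{Twisted wreath groups}

All groups are finite and $T$ is always nonabelian simple. Given a group $H$, a subgroup $L$ and a homomorphism $\phi:L\rightarrow\Aut(T)$, put
\[ N=\{f:H\rightarrow T\mid f(z\ell)=f(z)^{\phi(\ell)}\text{ for all }z\in H,\ \ell\in L\}\cong T^{|H:L|}.\]
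The group $H$ acts on $N$ by $f^x(z)=f(xz)$, and the \textit{twisted wreath product} is $G=N\rtimes H$. It permutes $N$, with $N$ acting regularly and $H$ fixing the identity. Its nontrivial subdegrees are the indices $|H:H_f|$ with $f\neq 1$.

\begin{defn} A subgroup $D$ of $H$ is \emph{good} if $\phi(D\cap L)$ fixes a nontrivial element of $T$. \end{defn}

The function in the next proof comes from \cite{GLPST,DGPS,CGM}. In \cite{CGM} the element $\eta$ is taken from the centre of $D\cap L$. Dropping this restriction gives a condition that is also necessary.

\begin{lemma}\label{criterion} If $G$ is primitive, then it has nontrivial coprime subdegrees if and only if $H$ has two good subgroups of coprime indices. \end{lemma}

\begin{proof} Suppose $\phi(D\cap L)$ fixes $\eta\neq 1$. Set $f(d\ell)=\eta^{\phi(\ell)}$ for $d\in D$ and $\ell\in L$, and $f(z)=1$ for $z\notin DL$. This is a well-defined nontrivial element of $N$ fixed by $D$, so some nontrivial subdegree divides $|H:D|$. Conversely, each $H$-orbit on $N\setminus\{1\}$ contains a function $f$ with $f(1)\neq 1$. For $\ell\in H_f\cap L$ we have $f(1)=f^\ell(1)=f(1)^{\phi(\ell)}$, so $H_f$ is good. \end{proof}

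Until Section \ref{other} we take $H=T\wr S_m$ and $L=\{(x,\ldots,x)\sigma\mid x\in T,\sigma\in S_m\}$, and $\phi$ sends $(x,\ldots,x)\sigma$ to conjugation by $x$. The resulting group is $G(m,T)$, and it is primitive of type TW by \cite[Section 2]{CGM}. Identifying $T$ with the diagonal of $T^m$, a subgroup $K$ of $T$ is good precisely when $\mathbf C_T(K)\neq 1$. Subgroups of good groups are good.

Let $\Omega_1,\ldots,\Omega_m$ be transitive $T$-sets, and let $X\leqslant S_m$ satisfy $\Omega_{i^\sigma}=\Omega_i$ for all $i$ and all $\sigma\in X$. Then $T\wr X$ is transitive on $\prod_i\Omega_i$ in product action. Write $D(\omega,X)$ for the stabiliser of a tuple $\omega$, and put
\[ T(\omega,X)=\{x\in T\mid (\omega_1^x,\ldots,\omega_m^x)\text{ is a rearrangement of }\omega\text{ by an element of }X\}.\]
Then $D(\omega,X)$ has index $|S_m:X|\prod_i|\Omega_i|$ in $H$, and it is good if and only if $T(\omega,X)$ is good. We call a transitive $T$-set $\Omega$ \textit{$m$-good} if $H$ has a good subgroup of index $|\Omega|^m$.

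\begin{lemma}\label{tuples} Let $\Omega$ and $\Omega'$ be transitive $T$-sets.
\begin{enumerate}
\item If some nonempty set of at most $m$ points of $\Omega$ has good setwise stabiliser, then $\Omega$ is $m$-good.
\item If $m\geqslant 3$ and some two points of $\Omega$ have good pointwise stabiliser, then $\Omega$ is $m$-good.
\item If $m\geqslant 6$ and some three points of $\Omega$ have good pointwise stabiliser, then $\Omega$ is $m$-good.
\item If $T_\alpha\cap T_{\alpha'}$ is good for some $\alpha\in\Omega$ and $\alpha'\in\Omega'$, and $0<a<m$, then $H$ has a good subgroup of index $\binom ma|\Omega|^a|\Omega'|^{m-a}$.
\end{enumerate}
\end{lemma}

\begin{proof} For (1)--(3) take $X=S_m$ and let the entries of $\omega$ be the given points. The multiplicities are arbitrary in (1), are $m-1,1$ in (2), and are $m-3,2,1$ in (3). For (4) take $X=S_a\times S_{m-a}$ and $\omega=(\alpha,\ldots,\alpha,\alpha',\ldots,\alpha')$. \end{proof}

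\begin{lemma}\label{reduction} Let $D$ be a good subgroup of $H$ with image $X$ in $S_m$, and let $E_i\leqslant T$ be the intersection of $D$ with the $i$th factor of $T^m$.
\begin{enumerate}
\item The indices $|T:E_i|$ and $|S_m:X|$ divide $|H:D|$, and $E_i$ is conjugate to $E_{i^\sigma}$ for $\sigma\in X$.
\item The group $\bigcap_iE_i$ is good. In particular, some $E_i$ is a proper subgroup.
\item If each $E_i$ is self-normalising, then $D=D(\omega,X)$, where $\Omega_i$ is the conjugacy class of $E_i$ and $\omega=(E_1,\ldots,E_m)$.
\end{enumerate}
\end{lemma}

\begin{proof} The factors of $T^m$ are subnormal in $H$, which gives the divisibility. If $(t_1,\ldots,t_m)\sigma\in D$ then $E_i^{t_i}=E_{i^\sigma}$. This proves (1), and shows that $D\leqslant D(\omega,X)$. In (3) both groups meet $T^m$ in $\prod_iE_i$ and map onto $X$, so they are equal. Part (2) holds because $D$ contains the diagonal copy of $\bigcap_iE_i$. \end{proof}

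\section{Results about simple groups}

We begin with the list of coprime factorisations in \cite[Table 1]{DGPS}, which is obtained by comparing indices in the classification \cite{LPS} of maximal factorisations. As in \cite{LPS}, $P_i$ is a maximal parabolic subgroup and $N_1$ is the stabiliser of a nonsingular point. For a classical group, $V$ is the natural module and $p$ is the characteristic. For brevity, isotropic subspaces of symplectic and unitary spaces are also called singular.

\begin{theorem}[\cite{DGPS,LPS}]\label{list} The group $T$ has a coprime factorisation if and only if it occurs in Table \ref{answer}. Outside Row 6, the pairs $A,B$ in Table \ref{factorisations} have coprime indices. They are the only pairs of maximal subgroups with this property, unless $T$ is $\PSL(4,2)$ or $\PSU(4,2)$. \end{theorem}

\begin{table}[ht]
\caption{Maximal coprime factorisations $T=AB$}\label{factorisations}
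\begin{center}\small
\begin{tabular}{|c|l|l|l|}
\hline
Row & $A$ & $B$ & $\beta$\\ \hline\hline
1, 2 & $A_{n-1}$ & transitive, of index coprime to $n$ & \\
3 & $M_{10}$, $M_9.2$ & $\PSL(2,11)$ & \\
4 & $M_{22}$, $\PSL(3,4).2$, $2^4{:}A_7$ & $23{:}11$ & \\
5 & $M_{23}$ & $2^6{:}3.S_6$ & \\ \hline
7 & $P_1$, $P_{n-1}$ & type $\GL(n/b,q^b)$; $\Sp(n,q)$ if $b=2$ & see \eqref{numbers}\\
8 & $P_1$, $P_2$, $P_3$, $P_4$ & $31{:}5$ & $2^{10}\cdot 63$\\
9 & $P_{n/2}$ & $N_1$ & $q^{n-1}(q^n-1)/(q+1)$\\
10 & $P_k$ & $\mathrm O^-(2k,q)$ & $q^k(q^k-1)/2$\\
11 & $P_k$ & $N_1^-$; $\Sp(6,2)$, $2^6{:}A_7$ if $k=q=3$ & $q^k(q^k-1)/2$\\
12 & $P_{k-1}$, $P_k$ & $N_1$ & $q^{k-1}(q^k-1)/(2,q-1)$\\
13 & $P_1$, $P_3$, $P_4$ & $\Omega^+(8,2)$ & $3^7\cdot 13$\\ \hline
\end{tabular}
\end{center}
\end{table}

In Rows 7--13, $\beta$ is the index of the first subgroup $B$ named. It is divisible by $p$, and the other subgroups $B$ in the row have indices with the same prime divisors. We use two standard facts about groups of Lie type \cite[Chapters 2 and 3]{GLS}. A subgroup of index coprime to $p$ lies between $O^{p'}(P)$ and $P$ for some parabolic subgroup $P$. The unipotent radical $Q$ of a proper parabolic subgroup satisfies $\mathbf C_T(Q)\leqslant Q$.

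\begin{lemma}\label{parabolic} Let $T$ be in Rows 7--12, other than $\PSL(4,2)$ and $\PSU(4,2)$. A proper subgroup $E$ of index coprime to $\beta$ is one of the subgroups $A$ in Table \ref{factorisations}. \end{lemma}

\begin{proof} Let $O^{p'}(P)\leqslant E\leqslant P$ with $P$ parabolic. Every maximal parabolic subgroup containing $P$ is one of those listed. Suppose $P$ is not maximal. Then we are in Row 7, 8 or 12, and $|T:P|$ is divisible by $(q^{n-1}-1)/(q-1)$, by one of $3$ and $7$, or by $(q^k-1)/(q-1)$, respectively. The first of these numbers divides $b\beta$ and exceeds $b$, and the others divide $\beta$, a contradiction. So $P$ is maximal. Now $|P:O^{p'}(P)|$ divides $q-1$, and in Rows 11 and 12 it divides $(q-1)/(2,q-1)$. In every case it divides $\beta$, so $E=P$. \end{proof}

The next lemmas show that certain subgroups are not good.

\begin{lemma}\label{linear} Let $T=\PSL(n,q)=\PGL(n,q)$ with $n\geqslant 3$.
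\begin{enumerate}
\item Let $0<W<V$, and let $K$ be induced by the linear maps that are trivial on $W$. Then $\mathbf C_T(K)$ lies in the unipotent radical $\mathrm{Hom}(V/W,W)$ of $T_W$, and it is trivial unless $q=2$ and $\dim W=n-1$.
\item If $q>2$ and $X\leqslant S_n$ is transitive, then the group of monomial matrices with underlying permutation in $X$ is not good.
\end{enumerate}
\end{lemma}

\begin{proof} In (1), $K$ contains the unipotent radical and $\GL(V/W)$. The latter fixes no nonzero vector of $\mathrm{Hom}(V/W,W)$ unless $|V/W|=2$. In (2), a centralising element $z$ fixes the centres of the diagonal homologies, so it is diagonal. Conjugation by $\sigma\in X$ multiplies $z$ by a scalar $\chi$, and $\chi^n=1$ by taking determinants. As $(n,q-1)=1$ we have $\chi=1$, so $z$ is scalar. \end{proof}

In Row 12, $T$ is induced by all the isometries that preserve both families of maximal totally singular subspaces, because $-1\notin\Omega^+(2k,q)$ when $q$ is odd. Two such subspaces are in the same family exactly when their intersection has odd dimension.

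\begin{lemma}\label{polar} Let $T$ be in Row 9, 10 or 12 with $q\geqslant 3$. Let $U_1,\ldots,U_d$ be maximal totally singular subspaces, and let $z$ be an isometry inducing an element of $\mathbf C_T(\bigcap_iT_{U_i})$.
\begin{enumerate}
\item If some vector lies in every $U_i$ except $U_j$, then $z$ is scalar on $U_j$.
\item If $\bigcap_iU_i\neq 0$, then $z$ is scalar.
\end{enumerate}
\end{lemma}

\begin{proof} Fix $\lambda\in\mathrm{GF}(q)\setminus\{0,1\}$, with $\lambda\neq-1$ if $q>3$. For nonperpendicular singular vectors $u$ and $f$, let $h_{u,f}$ multiply $u$ by $\lambda$ and $f$ by $\lambda^{-1}$, and act trivially on $\langle u,f\rangle^\perp$. It induces an element of $T$, and it fixes every maximal totally singular subspace that contains $u$ or $f$.

For (1), let $u$ be the given vector and let $f\in U_j\setminus u^\perp$. Then $z$ commutes with $h_{u,f}$ modulo scalars. Comparing the dimensions of the eigenspaces shows that it commutes with $h_{u,f}$ itself, so it preserves $\langle u,f\rangle$. If $q>3$ it fixes the eigenspace $\langle f\rangle$. If $q=3$ then $V$ is orthogonal, and $\langle u\rangle$ and $\langle f\rangle$ are the only singular points of $\langle u,f\rangle$. Varying $f$ shows that $z$ fixes $\langle u\rangle$, and hence $\langle f\rangle$. Thus every vector of $U_j\setminus u^\perp$ is an eigenvector of $z$. These vectors span $U_j$. Any two independent ones $f,f'$ have the same eigenvalue, since $f+cf'\notin u^\perp$ for some $c\neq 0$. So $z$ is scalar on $U_j$.

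For (2), take $0\neq u\in\bigcap_iU_i$. By (1), $z$ is scalar on every maximal totally singular subspace not containing $u$. These subspaces cover all singular points except $\langle u\rangle$. So $z$ fixes every singular point, and is scalar. \end{proof}

\begin{lemma}\label{small} Let $k\geqslant 3$ be odd and let $U,U'$ be maximal totally singular subspaces. If $T=\Omega(2k+1,3)$, or if $T=\Omega^+(2k,2)$ and $U,U'$ are in the same family, then $K=T_U\cap T_{U'}$ is not good. \end{lemma}

\begin{proof} Let $R=U\cap U'$ and $j=\dim R$. Choose a standard basis with $U=\langle e_1,\ldots,e_k\rangle$ and $U'=\langle e_1,\ldots,e_j,f_{j+1},\ldots,f_k\rangle$, including a nonsingular vector $w$ if $\dim V$ is odd. Then $K$ contains $\SL(j,q)\times\SL(k-j,q)$.

If $j=0$ then $q=3$, and $U$, $U'$, $\langle w\rangle$ are pairwise nonisomorphic absolutely irreducible modules for $\SL(k,3)$. The only nontrivial element of $\mathrm{SO}(V)$ centralising this group is $-1$ on $U+U'$. It is not in $T$, as $k$ is odd.

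If $j>0$ then $K$ contains the unipotent radical $Q$ of $T_R$, so $\mathbf C_T(K)\leqslant Q$. The group $Q$ has an invariant series with factors $\Lambda^2R$ and $R\otimes(R^\perp/R)$, and it suffices to show that $K$ fixes no nonzero vector in either. For $q=2$, $j$ is odd, and this follows by using $\SL(j,2)$ if $j\geqslant 3$ and $\SL(k-1,2)$ if $j=1$. For $q=3$, $K$ contains the elements that negate $\langle e_a,f_a,e_c,f_c\rangle$, where $a\neq c$, and fix its perpendicular space pointwise. These act diagonally on the natural bases of the two factors. Since $k\geqslant 3$, each basis vector is negated by one of them. \end{proof}

For the remaining groups we take numerical data from \cite{Atlas}, and facts on the Mathieu groups from \cite[Chapters 10 and 11]{CS}.

\begin{lemma}\label{D4} Let $T=\PO^+(8,3)$.
\begin{enumerate}
\item If $E$ and $E'$ are subgroups of index coprime to $39$, then $E\cap E'$ is not good.
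\item Some two conjugates of $B=\Omega^+(8,2)$ have good intersection.
\end{enumerate}
\end{lemma}

\begin{proof} (1) As $E$ contains a Sylow $3$-subgroup and an element of order $13$, it contains $O^{3'}(P)$ for a parabolic subgroup $P$ whose Levi factor has type $A_2$. A Cartan subgroup $T_0$ has order $4$. Its involutions have the form $h_\delta(-1)$, with $\delta$ running through any root subsystem of type $A_2$. Hence $O^{3'}(P)=P$. Likewise $E'$ contains such a parabolic subgroup $P'$.

By the Bruhat decomposition we may assume that $P$ and $P'$ both contain $T_0$. Each then contains $15$ of the $24$ root subgroups, so the set $\Psi$ of roots common to both has size at least $6$. Also $\Psi\cap-\Psi$ lies in a subsystem of type $A_2$.

Suppose $1\neq z\in\mathbf C_T(P\cap P')$. No root is trivial on $T_0$, so in the ambient algebraic group the connected centraliser of $T_0$ is a maximal torus. Thus $z$ normalises this torus, and its image $w$ in the Weyl group fixes $\Psi$ pointwise. If $w\neq 1$, then some reflection fixes $\Psi$ pointwise \cite[Section 1.12]{Humphreys}. If $w=1$, then $z=h_\delta(-1)$ for some root $\delta$. Either way there is a root $\delta$ such that each member of $\Psi$ is $\pm\delta$ or is orthogonal to $\delta$. So $\Psi$ lies in a subsystem of type $4A_1$. Since $|\Psi|\geqslant 6$, the set $\Psi\cap-\Psi$ contains two orthogonal roots, which is impossible in type $A_2$.

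(2) The group $B$ contains a Sylow $2$-subgroup of $T$. Let $z$ be a central involution of this Sylow subgroup. Then $|\mathbf C_B(z)|=2^{12}3^3$ and $|\mathbf C_T(z)|=2^{12}3^4$. For $t\in\mathbf C_T(z)\setminus B$, the group $B\cap B^t$ contains a subgroup of index at most $2$ in $\mathbf C_B(z)$. It is therefore a proper subgroup of $B$ of order divisible by $2^{11}3^3$. The only maximal subgroups of $B$ of order divisible by this number are the conjugates of $\mathbf C_B(z)$, so $B\cap B^t$ is good. \end{proof}

\begin{lemma}\label{M24} In $T=M_{24}$, the pointwise stabiliser of five points is not good, while some three sextets have good pointwise stabiliser. \end{lemma}

\begin{proof} The stabiliser $K=2^4{:}3$ of five points has a unique orbit of length $16$. Elements of order $3$ fix at most six points, so a point stabiliser of $K$ on this orbit fixes only one of its points. Hence $\mathbf C_T(K)$ fixes the orbit pointwise. It is trivial, as nontrivial elements of $T$ fix at most eight points.

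There are $1771$ sextets, and the stabiliser of one is a $\{2,3,5\}$-group. Each of the $712448$ elements of order $3$ fixes at most $16$ sextets, and each of the $4080384$ elements of order $5$ fixes one. As $712448\cdot16^3+4080384<1771^3$, some three sextets have a $2$-group as pointwise stabiliser, and this is good. \end{proof}

\section{When $T$ has a coprime factorisation}\label{constructions}

We now show that each case of Table \ref{answer} outside Row 6 gives nontrivial coprime subdegrees. By Lemma \ref{criterion} it is enough to find two good subgroups of $H$ with coprime indices.

\begin{lemma} The cases in Rows 1 and 2 give nontrivial coprime subdegrees. \end{lemma}

\begin{proof} Let $n=p^r$. A Sylow $p$-subgroup of $T$ is good, so its coset space is $m$-good for all $m$, and has size coprime to $p$. The stabiliser of three points centralises a $3$-cycle, so $\{1,\ldots,n\}$ is $m$-good for $m\geqslant 6$. For smaller $m$, each line below gives a good subgroup $D(\omega,X)$.
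\begin{center}
\begin{tabular}{|c|c|c|c|c|}
\hline
$m$ & $\omega$ & $X$ & Index in $H$ & $T(\omega,X)$ centralises\\ \hline\hline
$3$ & $(1,2,3)$ & $\langle(1\,2\,3)\rangle$ & $2n^3$ & $(1\,2\,3)$\\
$4$ & $(1,2,3,4)$ & $\langle(1\,2\,3)\rangle$ & $8n^4$ & $(1\,2\,3)$\\
$4$ & $(1,2,3,4)$ & $\langle(1\,2\,3\,4),(1\,3)\rangle$ & $3n^4$ & $(1\,3)(2\,4)$\\
$5$ & $(1,1,2,3,3)$ & $S_4$ & $5n^5$ & $(1\,2\,3)$\\
$5$ & $(1,2,3,4,5)$ & $\langle(1\,2\,3\,4\,5)\rangle$ & $24n^5$ & $(1\,2\,3\,4\,5)$\\ \hline
\end{tabular}
\end{center}
We are done whenever the index is a power of $p$. Two situations remain.

Suppose $m=5$, $p\leqslant 3$ and $15\nmid\gamma$. Then $n\geqslant 16$, since $\gamma=1680$ for $n=9$. Let $\Omega'$ be the set of partitions of the points into $p$ equal parts. Its size $\gamma/p!$ is coprime to $p$. Take one partition, and form another by exchanging two points of one part with two points of a second part. Their common refinement has exactly two cells of size $2$, so their stabiliser centralises a double transposition. Thus $\Omega'$ is $5$-good. If $5\nmid\gamma$, then $|\Omega'|$ is coprime to $5n^5$. Otherwise $3\nmid\gamma$, so $p=2$ and $|\Omega'|$ is coprime to $24n^5$.

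Suppose $n=7$ and $m\in\{3,4\}$. The group $A_7$ is $2$-transitive on the $15$ points of $\mathrm{PG}(3,2)$, and the stabiliser $(A_4\times 3).2$ of a line induces $S_3$ on that line. So the stabiliser of two points lies in the unique subgroup $A_4\times 3$ of index $2$, and is good. Hence this set of size $15$ is $m$-good, and $15$ is coprime to $2\cdot7^3$ and $8\cdot 7^4$. \end{proof}

\begin{lemma} The cases in Rows 3, 4 and 5 give nontrivial coprime subdegrees. \end{lemma}

\begin{proof} For $M_{11}$ and $M_{23}$, let $\Omega$ be the set of unordered pairs of points in the natural action, and let $\Omega'$ be the coset space of $11{:}5$ or $23{:}11$. The sizes are $55$ and $144$, or $253$ and $40320$. The stabiliser of two points of $\Omega'$ is cyclic. So $\Omega'$ is $m$-good for $m\geqslant 3$, and for $m=2$ there is a good subgroup of index $2|\Omega'|^2$. It remains to show that $\Omega$ is $m$-good.

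In $M_{11}$ the setwise stabiliser of two overlapping pairs fixes a set of three points, so it lies in an involution centraliser $2.S_4$. For $M_{23}$, recall that in $M_{24}$ the stabiliser $3.S_6$ of six points not lying in an octad induces $S_6$ on them. Take such a set $\{\infty,1,2,3,4,5\}$, where $M_{23}$ fixes $\infty$. The setwise stabiliser in $M_{23}$ of $\{\{1,2\},\{2,3\},\{4,5\}\}$ is an extension of $C_3$ by $C_2^2$, so it has nontrivial centre. In both cases Lemma \ref{tuples}(1) applies.

Now let $T=M_{24}$ and $m\geqslant 6$. The set of sextets is $m$-good by Lemma \ref{M24}. We need a tuple $\omega$ of points and a group $X$ of index coprime to $1771=7\cdot11\cdot23$ such that $T(\omega,X)$ is good. For $m=6$ take six points not lying in an octad and $X=1$, so that $|T(\omega,X)|=3$. For $m\geqslant 7$ take six points of an octad and one point outside it. The stabiliser of this set fixes the last point and acts faithfully as $S_6$ on the others. If $m\in\{7,8\}$, let $\omega$ begin with these seven points and let $X=\langle(1\,2\,\cdots\,7)\rangle$, so that $T(\omega,X)=1$. If $m\geqslant 9$, give them multiplicities $2,2,1,1,1,1,m-8$ and let $X=S_m$, so that $T(\omega,X)=S_2\times S_4$. \end{proof}

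\begin{lemma} The cases in Rows 7 and 8 give nontrivial coprime subdegrees. \end{lemma}

\begin{proof} Here $T=\PGL(n,q)$. As $\beta$ is even, the conditions force $m\geqslant 3$. We first find a good subgroup whose index involves only primes dividing $\beta$. If $n=b$, then $B$ is the normaliser of a Singer cycle $C$. The order of $C$ is coprime to $b$, and $C$ is the centraliser of each of its nontrivial elements. So two distinct conjugates of $B$ meet in a group of order $1$ or $b$, and the coset space of $B$ is $m$-good. If $n>b$, then $b$ divides $\beta$: this is clear if $b=p$, and otherwise the factors with $i=b-1$ and $i=2b-2$ in \eqref{numbers} are both divisible by $b$. The image of $\GL(n/b,q^b)$ in $T$ has index $b\beta$ and nontrivial centre, so its coset space is $m$-good.

Next we find a good subgroup of index coprime to $\beta$. If $q>2$, the stabiliser of a point and a hyperplane not containing it centralises a homology. If $q=2$, the stabiliser of a point and a hyperplane containing it centralises a transvection. So when some $\binom ma$ is coprime to $\beta$ we can use Lemma \ref{tuples}(4).

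If $q>2$ and $m\geqslant n+1$, let $X=S_m$ and let $\omega$ consist of $n$ independent points, the first repeated $m-n+1$ times. Then $T(\omega,X)$ fixes the first point and the span of the others. If $q=2$ and $m\geqslant n-1$, use Lemma \ref{tuples}(1), noting that the setwise stabiliser of $n-1$ independent vectors fixes their sum and their span. Finally, in Row 8 apply Lemma \ref{tuples}(1) to the $155$ lines of $\mathrm{PG}(4,2)$, taking three concurrent lines that span a hyperplane. \end{proof}

\begin{lemma} The cases in Rows 9--13 give nontrivial coprime subdegrees. \end{lemma}

\begin{proof} We first check that the coset space of $B$, of size $\beta$, is $m$-good. In Rows 9 and 11 the group $B$ has nontrivial centre. In Row 10 the cosets correspond to quadratic forms. Two of these differ by $x\mapsto(x,v)^2$ for a unique $v\neq 0$, so their setwise stabiliser centralises the transvections with centre $\langle v\rangle$. In Row 12 the cosets form an orbit of nonsingular points. Take two distinct perpendicular points in it. Their setwise stabiliser centralises the product of the two corresponding reflections. Row 13 is covered by Lemma \ref{D4}(2).

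It remains to find a good subgroup of index coprime to $\beta$. In Rows 9--12 we use maximal totally singular subspaces, whose orbits have length coprime to $\beta$. Note that
\begin{equation}\label{opposite}
\text{if $q>3$ and $U\cap U'=0$, then $T_U\cap T_{U'}$ is good.}
\end{equation}
Indeed, let $\lambda\neq 0,\pm1$ be a square in $\mathrm{GF}(q)$. Then this group centralises the element acting as $\lambda$ on $U$, as $\lambda^{-1}$ on $U'$ and trivially on $(U+U')^\perp$.

\textbf{Rows 9 and 10}. For $q>2$ use \eqref{opposite} and Lemma \ref{tuples}(2). For $q=2$, the setwise stabiliser of two subspaces meeting in a point centralises the unique transvection with that centre.

\textbf{Row 11}. Here $\beta$ is odd, so for $m=2$ and $q>3$ we use \eqref{opposite} and Lemma \ref{tuples}(4). For $m\geqslant 3$ write $V=V_3\perp V'$, with $V'$ of plus type and dimension $2k-2$. As $k-1$ is even, $V'$ has three pairwise complementary maximal totally singular subspaces $U_i'$. Let $\langle v_1\rangle,\langle v_2\rangle,\langle v_3\rangle$ be distinct singular points of $V_3$, and put $U_i=\langle v_i\rangle\oplus U_i'$. Then $V'=\bigcap_{i<j}(U_i+U_j)$. So the setwise stabiliser of $\{U_1,U_2,U_3\}$ centralises the involution $1\oplus-1_{V'}$, which lies in $T$.

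\textbf{Row 12}. The case $m=2$ is as in Row 11. If $m=3$ and $q\equiv 2\pmod 3$, then $3\nmid\beta$, and we use Lemma \ref{tuples}(4) with the two families of subspaces. For $q>2$ its hypothesis holds by \eqref{opposite}. For $q=2$, take two subspaces meeting in a $2$-space; their stabiliser centralises the root element belonging to that $2$-space.

For $m\geqslant 4$ we need an observation. Let $U,U',U''$ be maximal totally singular subspaces of a space of plus type, with $U'\neq U''$ both complementary to $U$. There is a unique element $y$ of the unipotent radical of the stabiliser of $U$ that sends $U'$ to $U''$, and $y$ has order $p$. By uniqueness, $y$ commutes with every isometry fixing $U$, $U'$ and $U''$. If $p=2$, it also commutes with every isometry fixing $U$ and interchanging $U'$ and $U''$.

Let $k\geqslant 5$. Write $V=V_4\perp V'$, where $V_4$ has standard basis $e_1,f_1,e_2,f_2$. Choose $U,U',U''$ in $V'$ as above with $\dim(U'\cap U'')=1$, and put
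\[ U_1=\langle e_1,e_2\rangle\oplus U,\quad U_2=\langle f_1,f_2\rangle\oplus U,\quad U_3=\langle e_1,f_2\rangle\oplus U',\quad U_4=\langle f_1,e_2\rangle\oplus U''.\]
Then $U_1\cap U_2=U$ has dimension $k-2\geqslant 3$, and the other five intersections have dimension $1$. So the four subspaces lie in one family, and their setwise stabiliser preserves $\{U_1,U_2\}$. It therefore preserves $U$, the space $V_4=\sum_{i\leqslant 2<j}U_i\cap U_j$, and $\{U',U''\}$. Hence it centralises $-1_{V_4}\oplus 1$ if $q$ is odd, and $1\oplus y$ if $q$ is even.

Let $k=3$, so that $q$ and $\beta$ are odd. For $m=4$ choose $U,U',U''$ in $V$ as above, and take $\omega=(U',U',U'',U)$ and $X=S_3$, of index $4$. Then $T(\omega,X)$ centralises $y$. For $m\geqslant 5$ identify $T$ with $\PSL(4,q)$ and one family with the points of $\mathrm{PG}(3,q)$. Take three points on one line and two points on a skew line. The setwise stabiliser of these five points fixes both lines, so it centralises the image of $\mathrm{diag}(-1,-1,1,1)$.

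\textbf{Row 13}. We use the $1120$ singular points. For $m\geqslant 4$, the setwise stabiliser of $\langle e_1\rangle$, $\langle f_1\rangle$, $\langle e_2\rangle$, $\langle f_2\rangle$ centralises the involution that is $-1$ on their span and $1$ on its perpendicular space. For $m=3$, let $\omega$ consist of three singular points of a nondegenerate $3$-space $W$, and let $X=A_3$, of index $2$. Some $y\in\Omega(W)$ of order $3$ permutes these points cyclically. The group $T(\omega,X)$ acts on $W$ through $\langle -1,y\rangle$, so it centralises $y\oplus 1$. \end{proof}

\section{Characterisation results}\label{characterisation}

Throughout this section $G(m,T)$ has nontrivial coprime subdegrees, and $D_1$ and $D_2$ are good subgroups of coprime indices. Let $E_i$ and $X$ be attached to $D_1$ as in Lemma \ref{reduction}, and let $F$ be a proper subgroup of $T$ arising as the intersection of $D_2$ with a factor of $T^m$. Then $|T:F|$ is coprime to $|S_m:X|$ and to every $|T:E_i|$. So $T$ has a coprime factorisation and occurs in Table \ref{answer}. We show that $m$ satisfies one of the stated conditions, interchanging $D_1$ and $D_2$ where convenient.

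When Lemma \ref{reduction}(3) applies, some entries of $\omega$ may equal $T$. We may replace all such entries by one chosen point of a transitive $T$-set. This replaces $T(\omega,X)$ by a subgroup, which is still good.

\begin{lemma} In Rows 1 and 2, the integer $m$ is as in Table \ref{answer}. \end{lemma}

\begin{proof} Assume that $m\leqslant 5$ and that $|H:D_2|$ is coprime to $n$, so that $F$ is transitive. We claim that each proper $E_i$ is a point stabiliser. If $n=7$, then $F\leqslant\PSL(3,2)$, so $E_i$ is a subgroup of $A_6$ of index coprime to $15$, and $E_i=A_6$. For $n\geqslant 9$ with $n\neq 10$, \cite[Theorem D]{LPS} shows that in any factorisation of $A_n$ into proper subgroups, one factor lies between $A_{n-j}$ and $S_{n-j}\times S_j$ for some $1\leqslant j\leqslant 5$. This factor must be $E_i$, and $j=1$ by Theorem \ref{list}. The claim follows.

So $K=T(\omega,X)$ is good for some tuple $\omega$ of points. Let $\Delta$ be the set of its entries, and let $Y$ be the group of permutations of $\Delta$ that carry $\omega$ into $\omega^X$. If $n-|\Delta|\geqslant 4$, then
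\[ \mathbf C_T(K)=\mathbf C_{\Alt(\Delta)}(Y).\]
This is trivial if $|\Delta|\leqslant 2$, so $m\geqslant 3$. It is also trivial if $|\Delta|=3$ and $Y$ contains a transposition, if $|\Delta|=4$ and $Y\geqslant S_3$, or if $|\Delta|=5$ and $Y\geqslant A_5$. When $\omega$ has a repeated entry, its orbits under $A_m$ and $S_m$ coincide. Running through the possible multiplicities, we find for $n\geqslant 9$ that
\begin{equation}\label{top}
|S_3:X|\text{ is even if }m=3,\qquad X\neq S_4\text{ if }m=4,\qquad X\not\geqslant A_5\text{ if }m=5.
\end{equation}

Suppose $n=7$ and $m=5$. Then $|S_5:X|$ is coprime to $15$, so $X\geqslant A_5$, and the argument above excludes $|\Delta|\leqslant 3$. Otherwise $K$ contains $(S_3\times S_3)\cap A_7$ or $A_5$, and both have trivial centraliser in $A_7$. This completes Row 2.

Now let $n\geqslant 9$, and let $s\neq p$ be a prime dividing $|S_m:X|$. We show that $p<s$ and $s\nmid\gamma$. The group $F$ contains a Sylow $s$-subgroup of $T$, and so contains a double transposition, a $3$-cycle or a $5$-cycle. By Jordan's theorems \cite[Section 3.3]{DM}, $F$ is imprimitive. Thus $F\leqslant S_a\wr S_c$, where $a,c>1$ are powers of $p$, and $s$ does not divide $n!/((a!)^cc!)$. Write $\ds$ for the sum of digits in base $s$. Legendre's formula gives
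\[ c(\ds(a)-1)+\ds(c)=\ds(ac)\leqslant\ds(a)\ds(c).\]
As $\ds(a)>1$ we get $c\leqslant\ds(c)$, so $p\leqslant c<s$. Hence $s$ does not divide $n!/(a!)^c$, which is a multiple of $\gamma$.

By \eqref{top}, it follows that $p=2$ if $m=3$, and $p\leqslant 3$ if $m=4$. Let $m=5$. If $5$ divides $|S_5:X|$, then either $p=5$, or $p\leqslant 3$ and $5\nmid\gamma$. If not, then $X\leqslant\mathrm{AGL}(1,5)$ and $6$ divides $|S_5:X|$, so $p=2$ and $3\nmid\gamma$. \end{proof}

\begin{lemma} If $T=M_{23}$ then $m\geqslant 3$, and if $T=M_{24}$ then $m\geqslant 6$. \end{lemma}

\begin{proof} Let $T=M_{24}$, with $|H:D_2|$ odd. Then $F$ fixes a sextet, so each proper $E_i$ is a subgroup of $M_{23}$ of order divisible by $7\cdot11\cdot23$, and equals $M_{23}$. Since $\bigcap_iE_i$ is good, Lemma \ref{M24} gives $m\geqslant 6$.

Let $T=M_{23}$ and $m=2$, with $|H:D_1|$ odd. Then $X=S_2$, so $E_1$ and $E_2$ are conjugate proper subgroups. Also $F\leqslant 23{:}11$, so their index divides $253$. Thus they are stabilisers of points, pairs or heptads. In the first two cases $E_1\cap E_2$ contains a five-point stabiliser of $M_{24}$, and is not good. The action on heptads has subdegrees $1$, $112$ and $140$, so in the third case $|E_1\cap E_2|$ is divisible by $360$ or $288$. But the centraliser of an element of prime order in $M_{23}$ has order $2688$, $180$ or at most $23$. This is a contradiction. \end{proof}

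\begin{lemma} In Rows 7--13, the integer $m$ is as in Table \ref{answer}. \end{lemma}

\begin{proof} There is nothing to prove for $\PSU(4,2)$. Assume that $|H:D_1|$ is coprime to $p$, and set aside $\PSL(4,2)$ for the moment. By Theorem \ref{list}, $F$ lies in one of the subgroups $B$, so $|H:D_1|$ and $|S_m:X|$ are coprime to $\beta$. In Rows 7--12, Lemmas \ref{parabolic} and \ref{reduction} show that $D_1=D(\omega,X)$, where each entry of $\omega$ is $T$ or is one of the listed parabolic subgroups. We regard the latter as subspaces.

\textbf{Row 7}. Suppose that no $\binom ma$ with $0<a<m$ is coprime to $\beta$. Then $X$ is transitive, so up to duality $\omega$ is a tuple of points. By Lemma \ref{linear}(1) they span $V$, or else $q=2$ and they span a hyperplane. So $m\geqslant n-1$ if $q=2$, and $m\geqslant n$ if $q>2$. Lemma \ref{linear}(2) excludes $m=n$ when $q>2$.

For $T=\PSL(4,2)\cong A_8$ we must exclude $m=2$. Here $X=S_2$, and $E_1$ and $E_2$ are conjugate parabolic subgroups. If their index is $15$, the preceding argument applies. Otherwise their index is divisible by $35$. The only proper subgroups of $A_8$ of index coprime to $35$ that remain possible for $F$ are the point stabilisers $A_7$, since the maximal subgroups of $A_8$ have indices $8,15,28,35,56$ and those of $A_7$ have indices $7,15,21,35$. Then $D_2$ contains a diagonal $A_6$, which is not good.

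\textbf{Row 8}. If $m=2$ then $X=S_2$, so up to duality $\omega$ consists of two points or two lines. By Lemma \ref{linear}(1) these are skew lines spanning a hyperplane $W$, and $\mathbf C_T(T(\omega,X))$ lies in $\mathrm{Hom}(V/W,W)\cong W$. But $T(\omega,X)$ contains $\GL(2,2)\times\GL(2,2)$, which fixes no nonzero vector of $W$.

\textbf{Rows 9 and 10}. Suppose $m=2$ and $q>2$. As $\beta$ is even, $X=S_2$, so the setwise stabiliser of two subspaces $U,U'$ centralises some $z\neq 1$. By Lemma \ref{polar}, $U\cap U'=0$ and $z$ is scalar on each of $U$ and $U'$. Some element of $T$ interchanges $U$ and $U'$, so $z$ is scalar, a contradiction.

\textbf{Row 11}. Lemma \ref{small} excludes $m=2$ when $q=3$.

\textbf{Row 12}. Suppose $m=2$ and $q$ is even. Then $X=S_2$, so $\omega$ consists of two subspaces in the same family, and these meet nontrivially. This contradicts Lemma \ref{polar}(2) if $q>2$, and Lemma \ref{small} if $q=2$. Suppose $m=2$ and $q=3$, and let the isometry $z$ induce an element centralising the stabiliser of two subspaces $U,U'$. By Lemma \ref{polar}, either $z$ is scalar, or $U\cap U'=0$ and $z$ acts as scalars $\lambda$ and $\lambda^{-1}$ on $U$ and $U'$. As $\lambda=\pm1$, $z$ is scalar in either case.

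Suppose $m=3$ and $q\not\equiv 2\pmod 3$. Then $q\geqslant 3$ and $3$ divides $\beta$, so $X$ is transitive. Hence $\omega=(U_1,U_2,U_3)$ with all three subspaces in one family, and any two of them meet nontrivially. Let $z$ be a nonscalar isometry inducing an element that centralises their stabiliser. By Lemma \ref{polar}(2) we have $U_1\cap U_2\cap U_3=0$, and then by Lemma \ref{polar}(1), $z$ is scalar on each $U_i$. The three scalars agree, and $U_1+U_2+U_3=(U_1\cap U_2\cap U_3)^\perp=V$. So $z$ is scalar, a contradiction.

\textbf{Row 13}. Lemmas \ref{D4}(1) and \ref{reduction}(2) exclude $m=2$. \end{proof}

Together with Section \ref{constructions} and \cite[Theorem 1.1]{CGM} for the groups $\PSL(2,q)$, these three lemmas prove Theorem \ref{main}.

\begin{remark}\label{roots} Let $n$ be an odd prime, and let $q>2$ with $q\not\equiv 1\pmod n$. Every prime less than $n$ divides $\beta$, and $n\nmid\beta$ exactly when $q$ is a primitive root modulo $n^2$. So $G(m,\PSL(n,q))$ has nontrivial coprime subdegrees if and only if $m>n$, or $m=n$ and $q$ is a primitive root modulo $n^2$. The condition $q\equiv 3\pmod 4$ of \cite{CGM} is the analogue for $n=2$. \end{remark}

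\begin{remark}\label{digits} Let $n=2^r\geqslant 16$. Then $G(m,A_n)$ has nontrivial coprime subdegrees for all $m\geqslant 3$ except possibly $m=5$. By Kummer's theorem, $G(5,A_n)$ has them if and only if $2^{r-1}$ has no digit $2$ in base $3$, or has no digit $3$ or $4$ in base $5$. This holds for $n=64$ and $n=512$, and fails for $n=16$ and $n=32$. A proof that it holds for only finitely many $n$ would settle the conjecture of Erd\H{o}s \cite{Erdos} that only finitely many powers of $2$ omit the ternary digit $2$; see \cite{Yu} for recent work on this conjecture. \end{remark}

\section{Other twisted wreath groups}\label{other}

We return to general $H$, $L$ and $\phi$. The following is a known form of the primitivity criterion (compare \cite[Theorem 3.5]{Baddeley}), and we include the short proof.

\begin{lemma}\label{primitive} Suppose that $L$ is core-free in $H$, that $\phi(L)\geqslant\Inn(T)$, and that $\phi$ does not extend to a homomorphism into $\Aut(T)$ from any larger subgroup of $H$. Then $G$ is primitive of type TW. \end{lemma}

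\begin{proof} As $L$ is core-free, $N$ is the unique minimal normal subgroup of $G$. Suppose $N_0$ is $H$-invariant with $1<N_0<N$. Its image under $f\mapsto f(1)$ is nontrivial and $\phi(L)$-invariant, so equals $T$. Thus $N_0$ is a subdirect product, and hence is a direct product of diagonal subgroups, each involving more than one coordinate. Consider the one involving the coordinate $f(1)$. Its normaliser in $H$ properly contains $L$, and acts on it by an extension of $\phi$. This is a contradiction, so $H$ is maximal in $G$. \end{proof}

\begin{proof}[Proof of Theorem \ref{second}] (1) Let $d$ be least such that $T$ is a section of $S_d$, say $T\cong Y_0/K_0$ with $Y_0\leqslant S_d$. No point stabiliser of $Y_0$ maps onto $T$, so $T$ acts nontrivially on the $K_0$-orbits. By the minimality of $d$, it follows that $T$ acts primitively on a set $\Delta$ of size $d$.

Let $p\geqslant d+2$ be prime, and write $\{1,\ldots,p\}$ as a disjoint union $\Delta\cup\Gamma$. Extend the natural map $T\times\Sym(\Gamma)\rightarrow\Inn(T)$ to a homomorphism $\psi:Y\rightarrow\Aut(T)$ with $Y\leqslant S_p$ as large as possible. The kernel of $\psi$ contains a transposition, so $Y\neq S_p$. As $p$ is prime, $Y$ is therefore intransitive, and $Y=Y_1\times\Sym(\Gamma)$ with $Y_1$ primitive on $\Delta$. If $Y_1\cap\ker\psi$ were nontrivial it would be transitive, and $T$ would be a section of a point stabiliser of $Y_1$, contrary to the choice of $d$. So $\ker\psi=\Sym(\Gamma)$.

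Let $m=d(d+1)/2$ and $H=S_p\wr S_m$. Put
\[ L=\{(y_1,\ldots,y_m)\sigma\mid y_i\in Y,\ \psi(y_1)=\cdots=\psi(y_m),\ \sigma\in S_m\},\]
and let $\phi$ send such an element to $\psi(y_1)$. The group $L$ is core-free, since it does not contain the unique minimal normal subgroup $A_p^m$ of $H$.

Suppose $\phi'$ extends $\phi$ to $L'\geqslant L$. Let $M=L'\cap S_p^m$, so that $L'=MS_m$, and let $M_i$ be the normal subgroup of $M$ consisting of the elements with trivial $i$th entry. As $S_m\leqslant\ker\phi'$, the group $\phi'(M_i)$ is independent of $i$. It is normalised by $\Inn(T)$, so it is trivial or contains $\Inn(T)$. The latter is impossible, because $[M_1,\ldots,M_m]\leqslant\bigcap_iM_i=1$. Hence $\phi'(y_1,\ldots,y_m)$ depends only on $y_1$, through a homomorphism that extends $\psi$. By the maximality of $Y$ we have $y_1\in Y$ and $\phi'(y_1,\ldots,y_m)=\psi(y_1)$. The same holds for every $y_i$, so $L'=L$. By Lemma \ref{primitive}, $G$ is primitive of type TW.

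Let $\omega$ be an $m$-tuple in which the points of $\Delta$ occur with multiplicities $1,2,\ldots,d$. Let $D_1$ be its stabiliser in the product action of $H$ on $\{1,\ldots,p\}^m$. For an element of $D_1\cap L$, all the entries $y_i$ induce the same permutation of $\Delta$. This permutation preserves the multiplicities, so it is trivial. Thus $\phi(D_1\cap L)=1$. Let $D_2=C_p\wr S_m$. Since $p\nmid|Y|$ we have $D_2\cap L=S_m$, so $\phi(D_2\cap L)=1$. Both subgroups are good, and their indices $p^m$ and $((p-1)!)^m$ are coprime. So $G\in\mathcal C$ by Lemma \ref{criterion}, and varying $p$ gives infinitely many groups.

(2) If $T$ has a coprime factorisation, then $G(m,T)\in\mathcal C$ for large $m$ by Theorem \ref{main}, and its point stabiliser has socle $T^m$. For the converse we use an argument of the kind found in \cite{DGPS,DGPS2}. Let $G=N\rtimes H$ lie in $\mathcal C$, and let $M\cong T^k$ be a minimal normal subgroup of $H$. Then $\mathbf C_N(M)$ is a proper $H$-invariant subgroup of $N$, so it is trivial. Hence for each $f\neq 1$ some simple factor of $M$ is not contained in $H_f$. That factor is subnormal in $H$, so $T$ has a proper subgroup of index dividing $|H:H_f|$. Applying this to two coprime subdegrees gives a coprime factorisation of $T$. \end{proof}

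\end{document}
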